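\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\tz}{\tilde z}

\begin{document}

\title{Strichartz estimates outside two convex obstacles with a degenerate trapped ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global Strichartz estimates without loss, in the range $p\ge4$, outside any two disjoint convex obstacles in the plane whose curvature vanishes at most to finite order. This includes all analytic convex obstacles. The trapped ray need not be hyperbolic, and the smoothing estimate may lose a power of the frequency. Conversely, if both curvatures vanish to infinite order at the ends of the trapped ray, every nontrivial Strichartz estimate fails.
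\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the exterior of a compact obstacle in $\R^n$, and let $\Delta$ be its Dirichlet Laplacian. The Schr\"odinger flow satisfies a \emph{global Strichartz estimate without loss} if
\begin{equation}\label{str}
\|e^{it\Delta}u_0\|_{L^p(\R,L^q(\Omega))}\le C\|u_0\|_{L^2},
\end{equation}
where $(p,q)$ is admissible: $p,q\ge2$, $\frac2p+\frac nq=\frac n2$ and $(p,q,n)\ne(2,\infty,2)$. In the whole space these estimates are due to \cite{Str,GV,KT}. Outside one strictly convex obstacle they were proved for $p>2$ in \cite{Iva}.

The usual passage from short times to \eqref{str} goes through the \emph{local smoothing effect}, as in \cite{ST}. Smoothing without loss is equivalent to the absence of trapped rays \cite{Doi,Bur04}. Strichartz estimates turn out to be more robust. They survive on manifolds with a thin hyperbolic trapped set \cite{BGH}, outside two strictly convex obstacles \cite{Laf17}, outside several of them under Ikawa's conditions \cite{Laf18}, and on negatively curved asymptotically hyperbolic surfaces \cite{HSTZ}. In all these works the trapping is hyperbolic. Smoothing then loses only a logarithm, which is recovered by proving the estimates on logarithmically longer times.

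Without hyperbolicity, smoothing loses a power of the frequency \cite{CW}. On warped products with such degenerate trapping, \cite{Chr} obtains estimates for data carried by one spherical harmonic, sharp up to an arbitrarily small power. For two convex obstacles, vanishing curvature can make the resonances converge to the real axis \cite{Ika85}, and flat faces cause a polynomial loss in the resolvent \cite{CSGS}.

We show that for two convex obstacles in the plane the dividing line for \eqref{str} is not hyperbolicity, but the order of vanishing of the curvature. Say that a smooth curve is of \emph{finite type} if its curvature vanishes nowhere to infinite order. An analytic boundary of a compact convex body is of finite type.

\begin{thm}\label{main}
Let $\Theta_-,\Theta_+\subset\R^2$ be disjoint compact convex bodies with smooth boundaries of finite type, and let $\Omega=\R^2\setminus(\Theta_-\cup\Theta_+)$. Then \eqref{str} holds whenever $p\ge4$ and $\frac1p+\frac1q=\frac12$.
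\end{thm}

\begin{thm}\label{conv}
Let $\Theta_-,\Theta_+\subset\R^2$ be disjoint compact convex bodies with smooth boundaries. Assume that both curvatures vanish to infinite order at the ends of a shortest segment between them. Then \eqref{str} fails for every admissible pair with $p<\infty$.
\end{thm}

\begin{cor}
Assume that $\Theta_+$ is the mirror image of $\Theta_-$, and that $\partial\Theta_-$ is of finite type away from one point closest to $\Theta_+$. The following are equivalent: \eqref{str} holds for all admissible pairs with $p\ge4$; it holds for one admissible pair with $p<\infty$; the curvature does not vanish to infinite order at that point.
\end{cor}

Theorem \ref{main} contains $p=q=4$. By the usual fixed point argument, it gives global existence and scattering for the cubic Schr\"odinger equation in $\Omega$ with small $L^2$ data. Theorem \ref{conv} applies even when the obstacles contain no boundary segment and there is a single trapped ray, which is unstable.

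Here is the mechanism. Suppose that the gap between the obstacles widens like $x^{2m}$, with $m\ge2$. A wave of frequency $N$ at distance $r$ from the trapped ray bounces about $r^{1-m}$ times before leaving, which takes a time $T_r=N^{-1}r^{1-m}$. Waves whose frequencies differ by less than $1/T_r$ cannot lap each other in this time, so together they disperse as in free space. Waves whose frequencies differ by more are orthogonal in $L^4$, by the Fefferman--C\'ordoba argument \cite{Cor}, much as on the cylinder \cite{TT}. The logarithmically many scales $r$ can be summed without loss because outgoing fronts expand like $r^m$, whereas the frequency windows only grow like $r^{m-1}$.

We implement this with a parametrix of Ikawa's type \cite{Ika82} for $r\ge\delta$, where $\delta$ is a suitable power of $N$, and with a separable model for $r\le\delta$. Rays tangent to the obstacles at points of zero curvature are not covered by \cite{Iva}. We treat them in the Appendix, using a commutator identity of Soffer \cite{Sof}.

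In the infinitely flat case the gap opens abruptly on the scale of its own width, and slow waves are reflected at the rim. This effect, invisible to geometrical optics, is known in the theory of open resonators \cite{Wei}.

\begin{rem}
If $m\ge2$, smoothing gains at most $\frac1{m+1}$ derivatives instead of $\frac12$, as in \cite{CW}. Indeed, by \eqref{flat} below, the state $\chi(x/\ell)\sin N\tz$ with $\ell=N^{-1/(m+1)}$ stays in place for a time $c\ell^2$.
\end{rem}

\begin{rem}
The restriction $p\ge4$ comes from the $L^4$ orthogonality. We do not treat $2<p<4$, higher dimensions, or the case where only one of the two curvatures vanishes to infinite order at the trapped ray.
\end{rem}

\subsection{Notations}
\begin{itemize}
\item Points are $X=(x,z)$, with semiclassical dual variables $(\xi,\zeta)$. After a similarity, $\mathcal R=\{0\}\times[0,\pi]$ is a shortest segment between the obstacles. Near its ends the boundaries are $z=-w_-(x)$ and $z=\pi+w_+(x)$. We put $w=w_-+w_+$. In Theorem \ref{main}, $w''\approx x^{2m-2}$ for an integer $m\ge1$.
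\item $U(t)=e^{it\Delta}$ and $R(\lambda)=(-\Delta-\lambda^2-i0)^{-1}$. The index $0$ refers to the whole plane, and the index $\pm$ to the exterior of $\Theta_\pm$ alone.
\item $N=1/h$ is a frequency, and $\lambda\approx N$. We write $u=U(t)u_0$, where $\|u_0\|_{L^2}=1$ and $u_0$ is spectrally localised in $N/2\le\sqrt{-\Delta}\le2N$. A function has \emph{time frequency} $\tau$ if it oscillates like $e^{-it\tau}$.
\item For functions of $(t,X)$, $\|\cdot\|$ and $\|\cdot\|_4$ are the $L^2$ and $L^4$ norms in space and time.
\item \emph{Negligible} means $O(h^\infty)$. A \emph{cut-off} is a semiclassical pseudodifferential operator \cite{Zwo} with compact microsupport in $T^*\Omega$, away from the boundary and from zero frequency. The letter $\chi$ denotes various compactly supported smooth functions.
\end{itemize}

\section{Resolvent and smoothing estimates}

In this section the obstacles are only assumed smooth and convex. Let $n$ be the exterior normal at a point of $\partial\Theta_-$. If $n_z\ge0$, convexity gives $xn_x\ge0$. If $n_z<0$, a ray arriving there from $\Theta_+$ leaves downwards and escapes. The same holds for $\Theta_+$, so $|x|$ is convex along a ray as long as it goes back and forth.

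Hence the trapped set $\mathcal K$ consists of the vertical rays over $\{w=0\}$. A ray in the gap which moves away from the axis escapes, and does not come back into the gap closer to the axis. Generalised bicharacteristics are billiard rays, and semiclassical singularities propagate along them \cite{MS,Leb,Bur02}.

\begin{lem}\label{poly}
There is $C$ such that $\|\chi R(\lambda)\chi\|\lesssim\lambda^C$ for $\lambda\ge1$.
\end{lem}

\begin{proof}
Otherwise there are outgoing solutions $v$, of norm one on a large ball, with $(\Delta+\lambda^2)v=f$ compactly supported and negligible. Far from the obstacles $v=R_0g$ with $g$ compactly supported. By Green's formula the far field of $v$ is negligible, hence so is $(R_0-R_0^*)g$ on compact sets. On a large annulus, $R_0g$ has only outgoing singularities and $R_0^*g$ only incoming ones. So $v$ is negligible there.

By propagation, $v$ is negligible away from the projection of $\mathcal K$. Let $\chi=1$ near this projection, with small support. Rellich's identity for the multiplier $x\partial_x$ shows that
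\[
2\|\partial_x(\chi v)\|^2+\int_{\partial\Omega}xn_x|\partial_n(\chi v)|^2
\]
is negligible. Both terms are nonnegative. By Poincar\'e's inequality $\chi v$ is negligible, a contradiction.
\end{proof}

Outside one convex obstacle we have Morawetz's bound $\|\chi R_\pm(\lambda)\chi\|\lesssim h$; see \cite{Bur02}. The next lemma, which holds for $R$ and for $R_\pm$, is in the spirit of \cite{DV} and \cite[Section 2]{Laf17}.

\begin{lem}\label{esc}
Let $A$ be a cut-off whose rays escape in positive time. For every $\chi$ there is $C$ such that
\[
\chi R(\lambda)A=i\int_0^{Ch}e^{i\lambda^2t}\chi U(t)A\,dt+O(h^\infty).
\]
\end{lem}

\begin{proof}
The remainder is $\chi R(\lambda)G$, with $G=e^{i\lambda^2Ch}U(Ch)A$. For $C$ large, $G$ is microlocalised on outgoing rays outside a ball containing the obstacles and the support of $\chi$. So $R_0G$ is negligible on this ball. Let $\chi_1$ be supported in the ball and equal to one near the obstacles. Up to negligible terms, $RG=(1-\chi_1)R_0G-R[\Delta,\chi_1]R_0G$. We conclude with Lemma \ref{poly}.
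\end{proof}

By Stone's formula and Plancherel's theorem in time, any bounded $B$ with compactly supported kernel satisfies
\begin{equation}\label{kato}
\|Bu\|^2\lesssim\sup_{\lambda\approx N}\|B(R(\lambda)-R(\lambda)^*)B^*\|.
\end{equation}
In particular $\|\chi u\|\lesssim N^C$. Negligible local operators applied to $u$ can therefore be discarded, in $L^2$ and, by Sobolev embedding, in $L^4$. Every point outside $\mathcal K$ escapes in one time direction, so Lemma \ref{esc} and \eqref{kato} give
\begin{equation}\label{nt}
\|Au\|\lesssim h^{1/2}\qquad\text{for every cut-off $A$ microsupported away from $\mathcal K$.}
\end{equation}

\section{Reduction to two estimates near the trapped ray}

We now assume finite type. The Dirichlet heat kernel has Gaussian bounds, so the Littlewood--Paley inequality holds in $L^4(\Omega)$ \cite{DOS}. By this and interpolation with the conservation of mass, Theorem \ref{main} follows from the bound $\|u\|_4\lesssim1$, uniformly in $N$.

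We use the Christ--Kiselev lemma \cite{CK} in the following form: if an integral operator is bounded from $L^2_t$ to $L^4_t$, with values in Banach spaces, so is its restriction to $s<t$. We also use that, for functions on $\R\times\R^2$ and any $T>0$,
\begin{equation}\label{basic}
\|v\|_4\lesssim T^{-1/2}\|v\|+T^{1/2}\|(i\partial_t+\Delta)v\|.
\end{equation}
This follows by cutting time into intervals of length $T$ and applying the free Strichartz estimate.

\subsection{Low frequencies}
For $\lambda\lesssim1$ and the ball $B=B(0,C/\lambda)$, we have $\|1_BR(\lambda)1_B\|\lesssim\lambda^{-2}$. For $\lambda$ in a compact subset of $(0,\infty)$ this is classical. Suppose it fails as $\lambda\to0$, and rescale so that $\lambda=1$. The obstacles shrink to a point. By compactness we obtain a nonzero outgoing $H^1_{\rm loc}$ solution of $(\Delta+1)v=0$ on $\R^2\setminus\{0\}$. A point has zero capacity, so $v$ solves the equation on $\R^2$, and $v=0$, a contradiction.

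Let $N\lesssim1$, and let $\chi_N=\chi(NX)$ equal one near the obstacles. By \eqref{kato}, $\|\chi_Nu\|\lesssim N^{-1}$. The heat kernel bound gives $|u|\lesssim N$. Hence $\|\chi_Nu\|_4\lesssim1$.

The function $(1-\chi_N)u$ solves the free equation with a source of norm $O(N)$, supported in a ball $B$ of radius $O(1/N)$. The free spectral density is bounded in the plane, so $\|1_BU_0(t)f\|\lesssim N^{-1}\|f\|_{L^2}$. The Christ--Kiselev lemma gives $\|(1-\chi_N)u\|_4\lesssim1$. From now on $N$ is large.

\subsection{Scales, and the three main estimates}
For $m\ge2$ we set
\[
M_r=Nr^m,\qquad L_r=\frac1{T_r}=Nr^{m-1},\qquad\hbar_r=\frac{L_r}{M_r^2}=\frac1{Nr^{m+1}}.
\]
These are the transverse frequency, the length of the frequency windows, and the effective Planck constant at distance $r$ from $\mathcal R$. Let $\ell=N^{-1/(m+1)}$, so that $\hbar_\ell=1$, and let $\delta=N^{-\frac1{2m}-\frac1{8m^2}}$. For some $c>0$,
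\begin{equation}\label{delta}
\hbar_\delta\le N^{-c},\qquad L_\delta^2\ge N^{1+c},\qquad M_\delta^2\le N^{1-c}.
\end{equation}

We flatten the gap by setting $d=1+w/\pi$ and $\tz=(z+w_-)/d\in[0,\pi]$, and multiplying functions by $d^{1/2}$. Then
\begin{equation}\label{flat}
-\Delta=D_x^2+d^{-2}D_{\tz}^2+\mathcal E,
\end{equation}
where, with $w_j=|w_-^{(j)}|+|w_+^{(j)}|$,
\[
\mathcal E=O(w_1)(D_xD_{\tz}+D_x)+O(w_1^2)D_{\tz}^2+O(w_2+w_1^2)(D_{\tz}+1).
\]
Let $\chi=1$ on $[-1,1]$, with support in $[-2,2]$. In the flattened coordinates we define
\[
\Pi=\chi(x/\delta)\,\chi(D_x/M_\delta)\,\chi(x/4\delta).
\]

Let $\mathcal S$ be the class of symbols satisfying
\[
|\partial_x^\alpha\partial_\xi^\beta\partial_{z,\zeta}^\gamma b|\lesssim(\delta+|x|+|\xi|^{1/m})^{-\alpha-m\beta}.
\]
On each dyadic region its Weyl calculus rescales to the standard one, with parameter $\hbar_r\le\hbar_\delta$. For $|x|\lesssim\delta$ we have $\tz-z=O(\delta^{2m})=o(h)$. So in the interior, the change of coordinates is itself an operator with symbol $e^{i(\tz-z)\zeta/h}\in\mathcal S$. Consequently, for a cut-off $A$, the operator $A(1-\Pi)$ has a symbol in $\mathcal S$ which is negligible for $|x|+|\xi|^{1/m}\le c\delta$.

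When $m=1$, we take $\Pi=0$ and let $\mathcal S$ be the standard class.

\begin{prop}[Boundary estimate]\label{bd}
Let $v$ satisfy the Dirichlet condition on $\partial\Theta_+$, have time frequency $\tau\approx N^2$, and be supported in a fixed compact subset of the closed exterior of $\Theta_+$. Then
\[
\|v\|_4\lesssim N^{1/2}\|v\|+N^{-1/2}\|(i\partial_t+\Delta)v\|.
\]
The same holds for $\Theta_-$.
\end{prop}

\begin{prop}[Outer region]\label{out}
There is $c_0>0$ with the following property. Let $b\in\mathcal S$ be supported in a small neighbourhood of a point of $\mathcal K$ lying over the interior of $\mathcal R$. If $m\ge2$, assume also that $|x|+|\xi|^{1/m}\gtrsim\delta$ on its support. Let $\sigma=O(h)$ be a time at which the free flow takes this point to a height $z\in[-c_0,\pi+c_0]$. Then
\[
\|U_0(\sigma)\Op(b)u\|_4\lesssim1,\qquad\text{and, if }m\ge2,\qquad\|\Op(b)u\|\lesssim T_\delta^{1/2}.
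\]
\end{prop}

\begin{prop}[Inner region]\label{in}
If $m\ge2$, then $\|\Pi u\|_4\lesssim1$ and $\|[\Delta,\Pi]u\|\lesssim L_\delta^{1/2}$.
\end{prop}

These are proved in the Appendix, Section \ref{sout} and Section \ref{sin} respectively.

\subsection{Proof of Theorem \ref{main}}
Let $\chi=1$ on a ball containing the obstacles. By \eqref{nt}, $(1-\chi)u$ solves the free equation with a compactly supported source of norm $O(N^{1/2})$. Free smoothing and the Christ--Kiselev lemma give $\|(1-\chi)u\|_4\lesssim1$.

By Proposition \ref{in}, it remains to bound $\chi u'$, where $u'=u-\Pi u$, and we know that $\|(i\partial_t+\Delta)u'\|\lesssim N^{1/2}$. Write $\chi=\chi_++\chi_-$, with $\chi_\pm$ supported in $\pm(z-\frac\pi2)>-\frac14$. By \eqref{nt},
\[
(i\partial_t+\Delta)(\chi_+u')=N\sum Au'+f,\qquad\|f\|\lesssim N^{1/2}.
\]
The sum is finite, and the cut-offs $A$ are microsupported in arbitrarily small neighbourhoods of interior points of $\mathcal K$.

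After a Fourier transform in time, $\chi_+u'$ is $-R_+(\lambda)$ applied to the right side. The contribution of $f$ has local norm $O(N^{-1/2})$, so it is bounded in $L^4$ by Proposition \ref{bd}. By Lemma \ref{esc} and Minkowski's inequality, it suffices to bound $U_+(\sigma)Au'$ in $L^4$ on the support of $\chi_+$, uniformly for $0\le\sigma\le Ch$.

The rays of $A$ meet $\partial\Theta_+$ at most once, transversally. By geometrical optics, $U_+(\sigma)A$ is, in $\Omega$, the sum of at most two terms:
\begin{itemize}
\item the incident wave $U_0(\sigma)A$;
\item the reflected wave $U_0(\sigma-\sigma_1)U(\sigma_1)A$, where $\sigma_1=O(h)$ is a time at which it is back in the middle of the gap.
\end{itemize}
Each term contributes only while it is located at a height in $[-c_0,\pi+c_0]$. The incident term $U_0(\sigma)A(1-\Pi)u$ is covered by Proposition \ref{out}.

For the reflected term, Egorov's theorem gives $U(\sigma_1)A=A'U(\sigma_1)\chi$ modulo negligible terms, with $A'$ a cut-off. By Duhamel's formula,
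\[
U(\sigma_1)\chi u'(t)=\chi u'(t+\sigma_1)+G(t),
\]
with $\|G\|\lesssim N^{-1/2}$ and $\|(i\partial_t+\Delta)G\|\lesssim N^{1/2}$. The first term is again covered by Proposition \ref{out}. The contribution $U_0(\sigma-\sigma_1)A'G$ is bounded by \eqref{basic} with $T=h$. The treatment of $\chi_-u'$ is the same. \qed

\subsection{Summation over windows and scales}
The next lemma is used in both regions. In it, $z$ ranges over $\R$ or over the circle, and $k$ denotes the Fourier variable dual to $z$. A \emph{window} is a dyadic interval of frequencies $\approx N$.

\begin{lem}\label{sum}
\emph{(i)} Let $Q$ range over windows of length $L$. If the $(t,z)$-spectrum of $v_Q$ lies in $\{k\in Q+O(L),\ |\tau-k^2|\lesssim L^2\}$, then $\|\sum v_Q\|_4^2\lesssim\sum\|v_Q\|_4^2$.

\emph{(ii)} Let $S_r$, for dyadic $r$, map a Hilbert space to functions of $(t,x,z)$. Let $\varphi_Q$ be commuting self-adjoint operators on this space which localise $S_rf$ to $k\in2Q$, or to $\sqrt\tau\in2Q$. Assume that for $r_1\le r_2$ and $|Q_j|\approx L_{r_j}$,
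\begin{equation}\label{entry}
\|S_{r_2}\varphi_{Q_2}\varphi_{Q_1}S_{r_1}^*\|_{L^{4/3}\to L^4}\lesssim(r_1/r_2)^{(m-\frac12)/4}.
\end{equation}
Then $\sum_r\sum_{|Q|\approx L_r}\|S_r\varphi_Qf\|_4^2\lesssim\|f\|^2$.
\end{lem}

\begin{proof}
(i) A point in the spectrum of $v_Qv_{Q'}$ determines $k_1+k_2$. It also determines
\[
2(\tau_1+\tau_2)-(k_1+k_2)^2=(k_1-k_2)^2+O(L^2),
\]
and hence $|k_1-k_2|$ up to $O(L)$. So these spectra have bounded overlap, and $\|\sum v_Q\|_4^4\lesssim\sum\|v_Qv_{Q'}\|^2\le(\sum\|v_Q\|_4^2)^2$.

(ii) Suppose that $D$ functions $g_i$ have spectra, in one variable, in intervals of comparable length and bounded overlap. The spectra of the products $g_ig_j$ overlap $O(D)$ times, so $\|\sum g_i\|_4^2\lesssim D^{1/2}\sum\|g_i\|_4^2$.

Now apply the $TT^*$ argument to $f\mapsto(S_r\varphi_Qf)\in\ell^2L^4$. Each $Q_2$ interacts with $D\approx(r_2/r_1)^{m-1}$ windows $Q_1$, and each $Q_1$ with $O(1)$ windows $Q_2$. The block $(r_2,r_1)$ therefore has norm at most $CD^{1/4}(r_1/r_2)^{(m-\frac12)/4}\approx(r_1/r_2)^{1/8}$. Schur's test concludes.
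\end{proof}

By interpolation and the Hardy--Littlewood--Sobolev inequality, \eqref{entry} holds if the operator is a convolution in time whose value at time $t$ is bounded on $L^2$, and has a kernel bounded by
\begin{equation}\label{disp}
C\,(r_1/r_2)^{(m-\frac12)/2}\,|t|^{-1}.
\end{equation}

\section{Approximation of the solution in the outer region}\label{sout}

We assume $m\ge2$, and return to $m=1$ at the end of the section.

\subsection{Phase functions}
An upward ray crossing $\Sigma=\{z=\pi/2\}$ is described by its abscissa $x$ and the horizontal component $\xi$ of its unit direction. After two reflections it returns to
\[
\Phi(x,\xi)=(x+2\pi\xi+F(x,\xi),\ \xi+G(x,\xi)).
\]
Give $x$ weight $1$ and $\xi$ weight $m$. Since $w_\pm$ vanish to order $2m$, the Taylor series of $F$ and $G$ start at weight $2m-1$, and that of $G-2w'(x)$ at weight $2m$. Hence, for $|x|+|\xi|^{1/m}\le\rho\le1$,
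\begin{equation}\label{FG}
|\partial_x^\alpha\partial_\xi^\beta(F,G)|\lesssim\rho^{(2m-1-\alpha-m\beta)_+}.
\end{equation}
Rescale $x=Ry$ and $\xi=R^m\eta$, and count $R^{1-m}$ steps as one unit of time. As $R\to0$, the iterates of $\Phi$ and their derivatives converge on compact sets to the flow
\begin{equation}\label{lim}
\dot y=2\pi\eta,\qquad\dot\eta=2w_0'(y),
\end{equation}
where $w_0$ is the leading monomial of $w$. We follow rays only while $|x|\le2r_0$, for a small constant $r_0$.

Fix $r\gtrsim\delta$. We consider $n\lesssim r^{1-m}$ steps, and initial phases $\phi_0$ on $\Sigma$ of two kinds:
\begin{itemize}
\item[(P)] $\phi_0$ is bounded in $C^\infty$, $\phi_0''\approx1$, and its rays satisfy $|x_0|\lesssim r+|\xi_0|$;
\item[(L)] $\phi_0=\xi_0x$ on $|x|\lesssim r$, with $|\xi_0|\lesssim r^m$.
\end{itemize}
Let $(x_s,\xi_s)=\Phi^s(x_0,\phi_0'(x_0))$, let $\phi_s$ be the transported phase, and let $J_s=\partial x_s/\partial x_0$. Put
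\[
\rho_s=r+|x_s|+|\xi_s|^{1/m},\qquad k_s=\rho_s^{m-1}+\frac\iota{s+1},
\]
where $\iota=1$ in case (P) and $\iota=0$ in case (L).

In free flight the curvature $\mathcal B$ of a front becomes $\mathcal B/(1+t\mathcal B)$, and its width is multiplied by $1+t\mathcal B$. A reflection adds to $\mathcal B$ a nonnegative quantity comparable to the curvature of the mirror. So the $\phi_s$ are convex, and for $s\le n$,
\begin{equation}\label{mirror}
\frac{J_n}{J_s}\gtrsim\Big(\frac{n+1}{s+1}\Big)^\iota,\qquad\phi_{s+1}''\le\frac{\phi_s''}{1+c\phi_s''}+C\rho_s^{2m-2}.
\end{equation}

\begin{lem}\label{cl}
\emph{(a)} $\rho_s\lesssim\rho_n$ for $s\le n$, and $\rho_s\approx R$ for $O(R^{1-m})$ values of $s$. Hence $\sum_{s\le n}\rho_s^{2m-2}\lesssim\rho_n^{m-1}$ and $\sum_sk_s\lesssim\log N$.

\emph{(b)} $|\partial_x^j\phi_s'|\lesssim k_sr^{1-j}$ for $j\ge1$.

\emph{(c)} If $x_s\xi_s\ge0$ and $\rho_s\gg r$, then $J_n/J_s\gtrsim(\rho_n/\rho_s)^{m-\frac12}$ for $n\ge s$.
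\end{lem}

\begin{proof}
(a) While the ray moves towards the axis, $|x|$ and $|\xi|$ decrease. If $|\xi_0|\lesssim r^m$, then $\rho_s\approx r$ during this phase. Otherwise the phase lasts $O(1+r/|\xi_0|)$ steps and changes $\xi$ by a small fraction. Afterwards $|x|$ and $|\xi|$ increase.

Let $\rho_s\approx R\gg r$. Either $|\xi|\approx R^m$, and $x$ moves by about $R^m$ per step, or $|x|\approx R$, and $\xi$ moves by about $R^{2m-1}$ per step. This gives the count. For $R\lesssim r$ it follows from $n\lesssim r^{1-m}$.

(b) For $j=1$ use \eqref{mirror} and (a). Let $j\ge2$, and assume the bounds of lower order. Put $p_s=\phi_s'$ and $\Lambda_s=J_{s+1}/J_s$.

Differentiate $(F,G)(x,p_s(x))$ at most $j$ times. By \eqref{FG}, each term of order $i$ that does not contain $p_s^{(j)}$ is $O(k_s^2r^{1-i})$. Next differentiate the relation $(x_{s+1},p_{s+1}(x_{s+1}))=\Phi(x_s,p_s(x_s))$. Since $\det D\Phi=1$, the coefficient of $p_s^{(j)}$ in $p_{s+1}^{(j)}$ is exactly $\Lambda_s^{-j-1}$. All other terms are of the kind just estimated, or contain two lower derivatives of the phases. Thus
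\begin{equation}\label{rec}
p_{s+1}^{(j)}=\Lambda_s^{-j-1}p_s^{(j)}+O(k_s^2r^{1-j}).
\end{equation}
Summing with \eqref{mirror} and (a), the term $p_n^{(j)}$ is bounded by
\[
Cr^{1-j}\sum_{s\le n}\Big(\rho_s^{2m-2}+\iota\,\frac{s+1}{(n+1)^3}\Big)\lesssim k_nr^{1-j}.
\]

(c) By convexity, a convex front expands at least as much as one with $\phi_s''=0$. For the flow \eqref{lim}, the expansion of the latter solves $\ddot J=4\pi w_0''J$ with $J(0)=1$ and $\dot J(0)=0$. In particular $J\ge1$.

Along an outgoing orbit, this equation has the solution $\dot y$, which is comparable to $|y|^m$ in size at infinity. It has a second solution $\dot y\int_t^{t_*}\dot y^{-2}$, where $t_*$ is the blow-up time, and this one tends to zero. Since $J\ge1$, its component on the first solution is nonzero. Hence $J\gtrsim|y|^m$ at infinity, uniformly over the compact set of outgoing data of size one.

Fix $K$ so large that $J$ gains a factor $2K^{m-1/2}$ when the size is multiplied by $K$. For $r_0$ small, the discrete flow gains at least $K^{m-1/2}$ in each such passage. Iterating proves (c).
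\end{proof}

\subsection{Amplitudes}
For $f$ on $\Sigma$ microlocalised near $(0,0)$, consider the upward and downward free waves
\[
E^{\uparrow,\downarrow}f=e^{\pm i(z-\frac\pi2)(\lambda^2-D_x^2)^{1/2}}(1-D_x^2/\lambda^2)^{-1/4}f.
\]
Geometrical optics at a transversal reflection gives Fourier integral operators $\mathcal P_\pm$, with classical amplitudes in $\lambda$, such that $E^\uparrow f+E^\downarrow\mathcal P_+f$ is negligible on the upper wall of the gap and $E^\downarrow f+E^\uparrow\mathcal P_-f$ is negligible on the lower wall.

The product $\mathcal P_-\mathcal P_+$ quantises $\Phi$. By conservation of flux it is unitary to leading order, and its principal amplitude has constant argument. We set $\cM=\chi(x/r_0)\mathcal P_-\mathcal P_+$, so that $\|\cM\|\le1+Ch$.

\begin{lem}\label{wkb}
Let $\phi_0$ be of kind (P) or (L), let $|(r\partial_x)^j(\lambda\partial_\lambda)^la_0|\lesssim1$ for all $j,l$, and let $n\lesssim r^{1-m}$. Then
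\[
\cM^n(e^{i\lambda\phi_0}a_0)=e^{i\lambda\phi_n}a_n+O(h^\infty).
\]
The amplitude $a_n$ is supported on the rays issued from the support of $a_0$, and
\[
|(r\partial_x)^j(\lambda\partial_\lambda)^la_n|\lesssim J_n^{-1/2}(\log N)^{C_j},\qquad C_0=0.
\]
\end{lem}

\begin{proof}
Apply $\cM$ to $e^{i\lambda\phi_s}a_s$, and rescale the variable of integration by $r$. The large parameter becomes $\lambda r^2$. The phase is uniformly convex, and by Lemma \ref{cl}(b) its derivatives of order at least two are bounded. Stationary phase gives, up to a constant of modulus one,
\[
a_{s+1}(x_{s+1})\sim\chi(x_{s+1}/r_0)\,\Lambda_s^{-1/2}\Big(a_s+\sum_{l\ge1}(\lambda r^2)^{-l}D_{l,s}a_s\Big)(x_s).
\]
The $D_{l,s}$ are differential operators in $r\partial_x$ whose coefficients are uniformly bounded in the rescaled variable, with all their derivatives.

By Lemma \ref{cl}(b), the rescaled derivatives of $\log\Lambda_s$ are $O(k_s)$. So are those of order at least two of the map $x_{s+1}\mapsto x_s$. We have $\sum k_s\lesssim\log N$ and $|\partial x_s/\partial x_n|\lesssim1$. Therefore all rescaled derivatives of $\log J_s$ and of $x_n\mapsto x_s$ are bounded by powers of $\log N$. The factor $\chi$ is nonconstant near a given ray for only $O(1)$ steps.

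Solve the recursion for $J_s^{1/2}a_s$ in powers of $(\lambda r^2)^{-1}$. By induction on $l$, the term of order $l$ is bounded by $(n/\lambda r^2)^l$ times a power of $\log N$, with no such power in the leading term. Here $n/\lambda r^2\lesssim\hbar_r\le N^{-c}$. We truncate the series at a high order. The errors of the successive steps add up, because $\|\cM^s\|\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{out}}
We may assume that $b$ is localised near the upward direction. Decompose $b$ dyadically according to $|x|+|\xi|^{1/m}\approx r$, with $r\gtrsim\delta$. Split each piece in two ways:
\begin{itemize}
\item into a part where $x\xi\ge-cr^{m+1}$ and a part where $x\xi\le cr^{m+1}$, with $c$ small;
\item into a part where $|x|\approx r$ and a part where $|\xi|\approx r^m$.
\end{itemize}
It suffices to treat one of the four resulting families $(b_r)$. By time reversal we may assume $x\xi\ge-cr^{m+1}$. Put $B_r=\Op(b_r)$.

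By \eqref{lim} and the monotonicity of outgoing rays, the rays issued from a slight enlargement of the support of $b_r$ have the following properties.
\begin{itemize}
\item[(R1)] They keep $|x|+|\xi|^{1/m}\gtrsim r$ and $|\xi|\lesssim r^m+|x|^m$.
\item[(R2)] They need at least $cr^{1-m}$ steps to reach $|x|\gg r$.
\item[(R3)] They leave $\{|x|\le2r_0\}$ within $O(r^{1-m})$ steps.
\end{itemize}

\emph{The resolvent.} For $F$ microlocalised near the upward direction, define $\Gamma F$ by $(R_0-R_0^*)F=E^\uparrow\Gamma F$. Then $\|\Gamma F\|\lesssim h\|F\|$. By Fourier decomposition, $\Gamma B_r^*f$ is a superposition of waves of kind (L) carried by the rays above. By Lemma \ref{wkb}, $\cM^s\Gamma B_r^*f$ is microlocalised on these rays. In particular it is negligible for $s\ge n_r:=Cr^{1-m}$.

For $F=B_r^*f$, consider in the gap the function
\[
R_0F+\sum_{1\le s\le n_r}E^\uparrow\cM^s\Gamma F+\sum_{0\le s\le n_r}E^\downarrow\mathcal P_+\cM^s\Gamma F.
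\]
It satisfies the Dirichlet condition except for the parts $(1-\chi(x/r_0))\mathcal P_-\mathcal P_+\cM^s\Gamma F$ discarded by $\cM$. Add the corresponding upward waves, cut off smoothly in the middle of the gap. This creates interior sources on rays which move away from the axis at $|x|\gtrsim r_0$. By Lemma \ref{esc}, their contribution is negligible near $\mathcal R$. With Lemma \ref{poly} we obtain
\begin{equation}\label{par}
B_{r'}R(\lambda)B_r^*=B_{r'}\Big(R_0+\sum_{1\le s\le n_r}E^\uparrow\cM^s\Gamma\Big)B_r^*+O(h^\infty).
\end{equation}
Each term has norm $O(h)$. By \eqref{kato}, $\|B_ru\|\lesssim(hn_r)^{1/2}\approx T_r^{1/2}$. Summing over $r$ proves the second estimate of the proposition.

\emph{The kernel.} Let $S_rf=U_0(\sigma)B_rU(t)f$. Let the $\varphi_Q$ be smooth functions of $\sqrt{-\Delta}$ which, for each length, form a partition of unity adapted to the windows. We check \eqref{entry}. Fix $r_1\le r_2$ and put $\varphi=\varphi_{Q_2}\varphi_{Q_1}$.

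The operator in \eqref{entry} is a convolution in time, bounded on $L^2$ at each time. By Stone's formula and \eqref{par}, it is a sum of three parts, up to a negligible multiplier in $\lambda$:
\begin{itemize}
\item a free part;
\item the terms $E^\uparrow\cM^s\Gamma$ with source in the shell $r_1$ and $1\le s\le n_{r_1}$;
\item the adjoints of the similar terms with source in the shell $r_2$.
\end{itemize}
By (R1), the first and third parts are negligible unless $r_2\approx r_1$. In that case the first satisfies \eqref{disp} by the free dispersive estimate, and the third is treated like the second.

The group $U_0(\sigma)$ commutes with the free wave operators $E^\uparrow\cM^s\Gamma$. It only replaces $B_r$ by $\tilde B_r=U_0(\sigma)B_rU_0(-\sigma)$, which is an operator of the same class located at a height in $[-c_0,\pi+c_0]$. The kernel of $\tilde B_r$ is integrable in each variable, uniformly. It is negligible outside $|x|,|x'|\lesssim r$ and $|x-x'|\ll r$.

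It therefore suffices to bound the kernel of
\[
\int e^{-it\lambda^2}\varphi(\lambda)\sum_{1\le s\le n_{r_1}}\tilde AE^\uparrow\cM^s\Gamma\tilde A^*\,\lambda\,d\lambda
\]
at points $(X,X')$ with $|x'|\lesssim r_1$. Here $\tilde A$ is a fixed standard cut-off in the plane, microlocally equal to one on all the $\tilde B_r$. If $r_2\gg r_1$, then by (R1) and (R2) we may also assume $|x|\approx r_2$ and $s\gtrsim r_1^{1-m}$.

The wave $E^\uparrow\Gamma\tilde A^*\delta_{X'}$ is a circular wave through $X'$. If $c_0$ is small, after one application of $\cM$ it is $\lambda^{-1/2}$ times a wave of kind (P). Also, for $c_0$ small, $E^\uparrow$ meets no caustic at the heights considered. By Lemma \ref{wkb}, the $s$-th term has kernel
\[
\int e^{i\lambda\phi_s-it\lambda^2}\varphi(\lambda)\lambda^{1/2}a_s\,d\lambda,\qquad|(\lambda\partial_\lambda)^la_s|\lesssim J_s^{-1/2}.
\]
Here $\phi_s\ge1$ is the length of the ray, and $\phi_s=2\pi s+O(1)$ by Lemma \ref{cl}(a).

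This integral is negligible, and rapidly decreasing in $t$, unless $\phi_s$ lies within $O(1)$ of $2t\operatorname{supp}\varphi$. In that case $Nt\approx s$, so $t\lesssim T_{r_1}$. The interval $2t\operatorname{supp}\varphi$ then has length $O(1)$, so only $O(1)$ values of $s$ contribute at a given time. By van der Corput's lemma each of them is $O(t^{-1/2}N^{1/2}J_s^{-1/2})$. Since $J_s\gtrsim s\approx Nt$, this is $O(t^{-1})$.

Now let $r_2\gg r_1$. A ray which is still present after $s\gtrsim r_1^{1-m}$ steps started with $\rho_0\approx r_1$, by Lemma \ref{cl}(a). For a large constant $K$, it passes the size $Kr_1$ after step $s/2$, again by (a). By \eqref{mirror} and Lemma \ref{cl}(c),
\[
J_s\gtrsim s\,(r_2/r_1)^{m-\frac12}.
\]
This proves \eqref{disp}, and hence \eqref{entry}.

\emph{Summation.} Each commutator of $\Delta$ with $B_r$ costs a factor $N$, and $L_r^2\ge N^{1+c}$ by \eqref{delta}. Applying powers of $i\partial_t+\Delta$ shows that, up to negligible terms, the spectrum of $S_r\varphi_Qu_0$ lies within $L_r^2$ of the free paraboloid. Its frequency in $x$ is $O(M_r)$, and $M_r\lesssim L_r$. Both parts of Lemma \ref{sum} therefore apply, and give
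\[
\sum_r\|S_ru_0\|_4^2\lesssim1.
\]
Up to negligible terms, the $S_ru_0$ are either supported in $|x|\approx r$, or have frequency $|D_x|\approx M_r$. By disjointness in the first case, and the Littlewood--Paley inequality in $x$ in the second, $\|\sum_rS_ru_0\|_4\lesssim1$.

\emph{The case $m=1$.} Here $w''(0)>0$, so $J_n/J_s\gtrsim e^{c(n-s)}$. We are in the situation of \cite{Ika82,Laf17}, and no decomposition is needed.

Take $r=k_s=1$ and phases of kind (P). The recursion \eqref{rec} is contracting, so all derivatives of the phases are bounded. So are the derivatives of $\log J_n$ and of $x_n\mapsto x_s$ with respect to $x_n$. Lemma \ref{wkb} holds for $n\le N^{1/4}$, and for $n\approx N^{1/4}$ the amplitude is negligible. Thus \eqref{par} holds for $B=\Op(b)$, with $s\le N^{1/4}$. The kernel of the $TT^*$ operator is bounded by
\[
C|t|^{-1}+C(N/|t|)^{1/2}\sum_{s\approx N|t|}e^{-cs}\lesssim|t|^{-1},
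\]
and the estimate follows. \qed

\section{The inner region}\label{sin}

In this section $m\ge2$, and we use the flattened coordinates. Put $v=\Pi u$ and $g=(i\partial_t+\Delta)v=[\Delta,\Pi]u$.

\subsection{The commutator}
Call $c(x,\xi)\in\mathcal S$ a \emph{shell symbol} if it is supported in $|x|+|\xi|^{1/m}\approx\delta$. Put
\[
\cN(c)=\sum_{j\le2}\|\Op(c)(hD_{\tz})^ju\|.
\]
We claim that $\cN(c)\lesssim T_\delta^{1/2}$.

Let $y=\Op(c)u$. By \eqref{flat}, $\|(i\partial_t+\partial_{\tz}^2)y\|\lesssim M_\delta^2\cN(\tilde c)+O(h^\infty)$, where $\tilde c$ is a slightly larger shell symbol. At each time frequency $\tau\approx N^2$, solve the ordinary differential equation in $\tz$ starting from the middle of the gap. This gives
\[
\cN(c)\lesssim\|1_{\{|\tz-\pi/2|\le\pi/4\}}\,y\|+hM_\delta^2\,\cN(\tilde c)+O(h^\infty).
\]
The first term is $O(T_\delta^{1/2})$ by Proposition \ref{out}. By \eqref{delta}, $hM_\delta^2\le N^{-c}$. Iterating finitely many times and using $\|\chi u\|\lesssim N^C$ proves the claim.

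By \eqref{flat} and the symbolic calculus, $[\Delta,\Pi]$ is $L_\delta$ times a finite sum of operators $\Op(c)(hD_{\tz})^j$ with $c$ a shell symbol and $j\le2$, with bounded coefficients in $\tz$. Hence $\|g\|\lesssim L_\delta^{1/2}$, as stated in Proposition \ref{in}. Splitting $c$ into parts with $|x|\approx\delta$ and with $|\xi|\approx\delta^m$, we get more precisely
\begin{equation}\label{g}
g=L_\delta\big(g_1+M_\delta^{-1}D_xg_2\big)+O(h^\infty),\qquad\|g_1\|+\|g_2\|\lesssim T_\delta^{1/2}.
\end{equation}
Both $g_j$ are supported in $|x|\le4\delta$, and $g_1$ in $|x|\approx\delta$.

\subsection{A separable model}
Let $K$ be a large constant. Divide the integers $N/4\le k\le4N$ into windows of length $\approx L_{K\delta}$, and let $\bar k$ be the left end of the window containing $k$. Put
\[
H_k=D_x^2-V_k,\qquad V_k=\bar k^2(1-d^{-2})\quad\text{for }|x|\le K\delta.
\]
We continue $V_k$ as a smooth nondecreasing function of $|x|$ which is constant for $|x|\ge2K\delta$. For $|x|\le K\delta$ we have $V_k\approx xV_k'\approx N^2x^{2m}$, with the corresponding symbol estimates.

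Let $\chi_k=\chi(H_k/CM_\delta^2)$, where $1\ll C\ll K$. For $z$ on the circle, define
\[
\cU f=\sum_ke^{ikz-ik^2t}\,e^{-itH_k}\chi_kf_k.
\]
We use the weight $L(x)=N(\ell+|x|)^{m-1}$.

\begin{prop}\label{model}
On the region $|x|\le4\delta$, for $\|f\|_{L^2}=1$,
\begin{gather*}
\|1_{|x|\approx\delta}\,\cU f\|+M_\delta^{-1}\|D_x\cU f\|\lesssim T_\delta^{1/2},\\
\|L^{1/2}\cU f\|\lesssim(\log N)^{1/2},\qquad\|\cU f\|_4\lesssim1.
\end{gather*}
\end{prop}

\begin{proof}
\emph{Eigenfunctions.} We drop the index $k$. Let $\psi(x,E)$ be either of the two generalised eigenfunctions of $H$ with unit incoming flux, for $|E|\lesssim M_\delta^2$. Then $e^{-itH}\chi_kf$ is a sum of two integrals $\int e^{-itE}\psi(x,E)\hat f(E)\,dE$, with $\|\hat f\|_{L^2}\lesssim\|f\|_{L^2}$.

Put $r_E=\ell+(|E|/N^2)^{1/2m}$ and $p=(E+V)^{1/2}$. For $x\ge C_0r_E$, with $C_0$ a large constant, there is no turning point. The Liouville--Green construction \cite{Olv}, carried to high order and corrected by a Volterra equation, shows that the outgoing solution is
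\begin{equation}\label{jost}
\psi_{\rm out}=p^{-1/2}e^{i\int p}\,a,\qquad|\partial_E^ja|\lesssim V^{-j},\qquad|\psi_{\rm out}'|\lesssim p^{1/2}.
\end{equation}
Indeed, the remainder at order $n$ is $O(\hbar_x^n)$, and each derivative in $E$ costs at most $(\hbar_xV)^{-1}$ on it. By conservation of flux, $\psi=\alpha\psi_{\rm out}+\beta\overline{\psi_{\rm out}}$ with $|\alpha|,|\beta|\le1$. The same holds for negative $x$.

Next, we have the identity
\[
\big(x|\psi'|^2+x(E+V)|\psi|^2+\operatorname{Re}\bar\psi\psi'\big)'=2|\psi'|^2+xV'|\psi|^2.
\]
Integrating it and using \eqref{jost} gives, for $r\ge C_0r_E$,
\begin{equation}\label{vir}
\int_{|x|\le r}|\psi'|^2+V|\psi|^2\lesssim rM_r.
\end{equation}
By the equation, the same bound holds for $|E|\int_{|x|\le r}|\psi|^2$. When $r\approx\ell$, it holds for $\ell^{-2}\int_{|x|\le r}|\psi|^2$ by Poincar\'e's inequality. Therefore
\begin{equation}\label{near}
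\int_{|x|\lesssim r_E}|\psi|^2\lesssim T_{r_E}.
\end{equation}
By \eqref{jost} and \eqref{near}, each dyadic region contributes $O(1)$ to $\int L|\psi|^2$. Plancherel's theorem in $t$ and $z$, together with \eqref{jost}--\eqref{near}, now gives the $L^2$ estimates.

For the $L^4$ estimate, decompose $f=\sum f_r$ according to $r_E\approx r$, for dyadic $r\ge\ell$. Split $\cU f_r$ into a \emph{near} part $n_r=\chi(x/C_1r)\,\cU f_r$, with $C_1\gg C_0$, and a \emph{far} part.

\emph{The far parts.} Regroup them according to $|x|\approx r$. We obtain finitely many sums $\sum_rS_r\alpha$, with $\|\alpha\|_{\ell^2_kL^2_E}\lesssim1$, where
\[
S_r\alpha=\chi_r(x)\sum_ke^{ikz-ik^2t}\int e^{-itE}\chi(E/cM_r^2)\,\psi_{\rm out}(x,E)\,\alpha_k(E)\,dE,
\]
or the same expression with $\overline{\psi_{\rm out}}$. Here $\chi_r$ is supported in $x\approx r$, or in $-x\approx r$.

Let $\varphi_Q$ be the restriction to $k\in Q$. Each window lies in a single window of length $\approx L_{K\delta}$, so $H_k$ does not depend on $k\in Q$. The kernel of $S_{r_2}\varphi_{Q_1}S_{r_1}^*$ is thus a product of two factors. The factor in $z$ satisfies, by van der Corput's inequality,
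\begin{equation}\label{weyl}
\Big|\sum_{k\in Q_1}e^{ikz-ik^2t}\Big|\lesssim|t|^{-1/2}(1+L_{r_1}|t|).
\end{equation}

The factor in $x$ is an integral over $|E|\lesssim M_{r_1}^2$. Its phase is $\Theta(E)-tE$, where $\Theta=\int_{x'}^xp$. Its amplitude has size $(M_{r_1}M_{r_2})^{-1/2}$ and is smooth at scale $M_{r_1}^2$. The integrals $\int p^{-1}$ and $\int p^{-3}$ are dominated by the region of size $r_1$, so
\[
M_{r_1}^2|\Theta''|\approx|\Theta'|\lesssim T_{r_1}.
\]
Put $\gamma=(r_1/r_2)^{m/2}$. If $|t|\approx|\Theta'|$, van der Corput's lemma bounds the integral by $C\gamma|t|^{-1/2}$. Otherwise, integrations by parts bound it by $C\gamma M_{r_1}(1+M_{r_1}^2|t|)^{-2}$. Since $M_{r_1}^2\ge L_{r_1}$, in both cases it is
\[
O\big(\gamma\,|t|^{-1/2}(1+L_{r_1}|t|)^{-1}\big).
\]
Together with \eqref{weyl}, this gives \eqref{disp}.

For $t=0$ and $r_1=r_2=r$, the same integration by parts gives the bound $CM_r(1+M_r|x-x'|)^{-2}$. So $S_r$ is bounded on $L^2$ at each time. Finally $|\tau-k^2|\lesssim M_r^2\lesssim L_r^2$ on the spectrum of $S_r\alpha$. Lemma \ref{sum} and the bounded overlap of the supports give $\|\sum S_r\alpha\|_4\lesssim1$.

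\emph{Each near part.} By Lemma \ref{sum}(i), to prove $\|n_r\|_4\lesssim\|f_r\|$ we may assume that $k$ lies in one window of length $\approx L_r$. By \eqref{vir} and \eqref{near},
\[
\|n_r\|\lesssim T_r^{1/2}\|f_r\|,\qquad\|(i\partial_t+\partial_z^2-H)n_r\|\lesssim T_r^{-1/2}\|f_r\|.
\]
We may cut $V$ off outside $|x|\lesssim r$. After rescaling $t$ by $T_r$ and $x$ by $T_r^{1/2}$, all its derivatives of order at least two are bounded. For such potentials the kernel of the propagator is $O(|t|^{-1/2})$ for small times \cite{Fuj}. With \eqref{weyl}, we get the two-dimensional dispersive estimate for $|t|\le cT_r$. The proof of \eqref{basic}, with $T=cT_r$, then gives $\|n_r\|_4\lesssim\|f_r\|$.

\emph{Sum of the near parts.} Let $r\gg\ell$, so that $|E|\approx M_r^2$. On the characteristic set of $H-E$ over $|x|\lesssim r$, either $|D_x|\approx M_r$, or $|x|\approx r$ and $|D_x|\lesssim M_r$. By ellipticity off this set,
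\[
n_r=q_1(D_x/M_r)\,n_r+q_2(x/r)\,q_3(D_x/M_r)\,n_r+n_r'.
\]
Here $q_1,q_2\in C_c^\infty(\R\setminus0)$ and $q_3\in C_c^\infty(\R)$, and
\[
\|n_r'\|\lesssim\hbar_rT_r^{1/2},\qquad\|\partial_xn_r'\|\lesssim M_rT_r^{1/2}.
\]
The first terms are summed by the Littlewood--Paley inequality in $x$. The second terms have boundedly overlapping supports. Both sums are $O((\sum\|f_r\|^2)^{1/2})$ in $L^4$.

For the last terms we use Bourgain's inequality $\|F\|_{L^4(\R\times\mathbb T)}\lesssim\|\langle\tau-k^2\rangle^{3/8}\hat F\|_{L^2}$ \cite{Bou}, for each $x$, followed by the Gagliardo--Nirenberg inequality in $x$:
\[
\|n_r'\|_4\lesssim M_r^{3/4}\|n_r'\|^{3/4}\|\partial_xn_r'\|^{1/4}\lesssim M_rT_r^{1/2}\hbar_r^{3/4}=\hbar_r^{1/4}.
\]
This is summable over dyadic $r\ge\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{in}}
Write $v=\sum v_k\sin k\tz$, and put
\[
\cN=\sum_{j\le2}\|L^{1/2}(hD_{\tz})^jv\|,
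\]
which is finite. Up to negligible terms, $v$ has frequency $|D_x|\lesssim M_\delta$. Since $L$ varies at scales at least $\ell\ge M_\delta^{-1}$, each $D_x$ costs a factor $M_\delta$ in the weighted norms.

The modes with $k\notin[N/4,4N]$ are elliptic, because $\tau\approx N^2$. Their contribution to $\cN$ is at most
\[
Ch^2\|L^{1/2}(i\partial_t+\partial_{\tz}^2)v\|\lesssim h^2(M_\delta^2\cN+L_\delta)\lesssim h(\cN+1).
\]
By Bernstein's inequality in $t$ and $x$ and Sobolev embedding in $\tz$, their $L^4$ norm is $O(N^{7/8}h(\cN+1))$.

The other modes satisfy $v_k=\chi_kv_k+O(h^\infty)$, and
\[
(i\partial_t-k^2-H_k)v_k=g_k+e_k.
\]
The error $e$ collects $\mathcal Ev$ and the terms $(k^2-\bar k^2)(d^{-2}-1)v_k$. Its two largest contributions have sizes $N|x|^{2m-1}M_\delta$ and $NL_\delta x^{2m}$. Both are $O(N\delta^{2m}L(x))$, and $N\delta^{2m}\le N^{-c}$ by \eqref{delta}. The remaining terms of $\mathcal E$ are also $O(N^{-c}L(x))$. Thus
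\begin{equation}\label{e}
\|L^{-1/2}e\|\lesssim N^{-c}\cN+O(h^\infty).
\end{equation}

At time frequency $\tau$, and up to negligible terms,
\[
v_k=-\chi_k(H_k+k^2-\tau-i)^{-1}(g_k+e_k+iv_k).
\]
Expand this resolvent in the eigenfunctions $\psi$. The integral of $|E+k^2-\tau-i|^{-1}$ over $|E|\lesssim M_\delta^2$ is $O(\log N)$. The bounds on $\psi$ proved above, together with \eqref{g}, \eqref{e} and $L\ge\ell^{-2}$, give
\[
\cN\lesssim(\log N)^2\big(1+N^{-c}\cN+\ell^2\cN\big).
\]
Hence $\cN\lesssim(\log N)^2$.

Finally $v$ is square integrable in time, so these modes are given by Duhamel's formula from $t=-\infty$. By \eqref{g}, \eqref{e} and the duals of the $L^2$ estimates in Proposition \ref{model}, the untruncated Duhamel integral is a solution $\cU f$ with
\[
\|f\|_{L^2}\lesssim1+(\log N)^{1/2}N^{-c}\cN\lesssim1.
\]
The $L^4$ estimate of Proposition \ref{model} and the Christ--Kiselev lemma give $\|v\|_4\lesssim1$. \qed

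\section{Proof of Theorem \ref{conv}}

Assume that $w_\pm$ are flat at $0$, and that \eqref{str} holds for some $p<\infty$. Fix a large constant $K$. We construct a solution for which the ratio of the two sides of \eqref{str} is at least $cK^{1/2p}$, with $c$ independent of $K$.

\subsection{A long-lived transverse mode}
Let $I_\epsilon=\{w\le\epsilon\}$. By flatness, $|I_\epsilon|\ge\epsilon^{o(1)}$. So there is a sequence $\epsilon\to0$ along which $|I_{K^3\epsilon}|\le(1+1/K)|I_\epsilon|$. Write $I=I_\epsilon=[b_-,b_+]$ and $b=|I|$, and define $N$ by $N^2\epsilon b^2=1/K$. Then $N\to\infty$ and $b\ge N^{-o(1)}$.

Let $a=1/100$. Put $V=N^2(1-d^{-2})$ as long as this is at most $N^{4a}$, and continue $V$ smoothly and monotonically to a constant. Let $\gamma=1/(Kb^2)$. Then
\begin{equation}\label{cliff}
V\lesssim\gamma\ \text{ on }I,\qquad V\gtrsim K^2/b^2\ \text{ at distance at least }b/K\text{ from }I.
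\end{equation}

Let $E=\pi^2/b^2+i\gamma$. For $\operatorname{Im}s\ge0$, let $e_+$ be the $L^2$ solution of $-e''-sVe=Ee$ on $[b_+,\infty)$, and put $\mu_+(s)=e_+(b_+)/e_+'(b_+)$. Integrating by parts,
\begin{equation}\label{green}
-\overline{e_+}e_+'(b_+)=\int|e_+'|^2-sV|e_+|^2-E|e_+|^2.
\end{equation}
So $\mu_+$ is holomorphic in the upper half-plane, continuous up to the real axis, and has negative imaginary part.

By \eqref{cliff},
\[
\frac{K^2}{b^2}\int|e_+|^2+\frac Kb|e_+(b_+)|^2\lesssim\int|e_+'|^2+V|e_+|^2.
\]
For $s=i$, the right side is therefore bounded by a constant times the modulus of \eqref{green}. Hence $|\mu_+(i)|\lesssim b/K$.

The function $\operatorname{Re}(i\mu_+)^{1/2}$ is positive, harmonic, and comparable to $|\mu_+|^{1/2}$. Poisson's inequality gives $\int_1^2|\mu_+|^{1/2}\,ds\lesssim(b/K)^{1/2}$. The same holds for the function $\mu_-$ defined on the left of $I$. We fix $s\in[1,2]$ such that $|\mu_\pm(s)|\lesssim b/K$.

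On $I$, set
\[
e=\sin\big(\pi(x-b_-)/b\big)+c_-\varphi_-+c_+\varphi_+.
\]
Here $\varphi_\pm$ is smooth at scale $b$, equal to one near $b_\pm$ and to zero near $b_\mp$. We choose $c_\pm=O(1/K)$ so that $e$ continues in a $C^1$ way as a multiple of $e_\pm$ outside $I$.

Then $(D_x^2-sV-E)e$ is supported in $I$, and is $O(\gamma)$ there. The imaginary part of \eqref{green} gives $\gamma\int_{\R\setminus I}|e|^2\lesssim1/(Kb)$. Thus $\|e\|_{L^2}^2\approx b$.

\subsection{An approximate solution}
Let $T=1/\gamma$, $L=1+1/(b\sqrt K)$ and $k_0=\lfloor\sqrt s\,N\rfloor$. Put
\[
\varphi(t,\tz)=L^{-1/2}\sum_k\chi\big((k-k_0)/L\big)\,e^{-ik^2t}\sin k\tz.
\]
We have $\|\varphi(t)\|_{L^2}\approx1$. For $|t|\lesssim T$, Poisson summation gives $\|\varphi(t)\|_{L^1}\lesssim L^{-1/2}$; this is trivial if $L\le2$, and otherwise $L^2T\lesssim1$. By H\"older's inequality, $\|\varphi(t)\|_{L^q}\gtrsim L^{1/p}$.

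With $0\ne\vartheta\in C_c^\infty((0,1))$, define in the flattened coordinates
\[
v=b^{-1/2}\,\vartheta(t/T)\,e^{-iEt}\,\chi(V/N^{2a})\,e(x)\,\varphi(t,\tz).
\]
On the strip $\{x\in I\}$ of the gap,
\begin{equation}\label{low}
\|v\|_{L^pL^q}\gtrsim T^{1/p}b^{-1/p}L^{1/p}\ge K^{1/2p}.
\end{equation}

For every $\eta>0$ and $j\ge0$, we have near $\{w=0\}$
\begin{equation}\label{wj}
|w_\pm^{(j)}|\lesssim N^\eta(w+N^{-2}).
\end{equation}
To see this for $j\ge1$ and $x\ge t:=N^{-\eta/j}$, note that $0\le w_\pm\le w(x)$ on $[x-t,x]$. Approximate $w_\pm$ there by a Taylor polynomial of high degree, whose derivatives are controlled by its supremum. For $|x|\le t$ use flatness, and for $x\le-t$ argue symmetrically.

By \eqref{flat} and \eqref{wj}, $(i\partial_t+\Delta)v=f+f'$. Here $\|f'\|_{L^1L^2}\lesssim1$ for $N$ large, and $f$ is the term containing $[\partial_x^2,\chi(V/N^{2a})]e$. By \eqref{str} and Minkowski's inequality, $f'$ contributes $O(1)$ to the norm in \eqref{low}. It remains to prove the same for $f$.

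\subsection{The wave which has crossed the rim does not return}
Consider the part of $f$ lying to the right of $I$; the left part is similar. It is supported where $V\approx N^{2a}$. By \eqref{wj}, the Liouville--Green expansion is valid to all orders there and beyond. So this part is a sum of $N^{o(1)}$ terms
\[
c_k(t)\,e^{iS(x)}\alpha(x)\sin k\tz,\qquad S'=\sqrt{sV}.
\]
The phase $S$ is convex, each derivative of $\alpha$ costs at most $N^\eta$, the size of each term is $O(N^{4a})$, and the time frequency is $\tau\approx N^2$ up to negligible terms.

For times $O(h)$, \eqref{flat} shows that $U(t)$ acts on such a function as $e^{it\partial_{\tz}^2}$, up to an error $O(N^{-1/2})$ in $L^2$. Use a partition of unity on the circle obtained by odd reflection in $\tz$. Up to such errors, which we put into $f'$, each term becomes a finite sum of functions $U(t_i)F_i$, with $0\le t_i\lesssim h$ and
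\[
F_i=c_k(t)\,\chi_i(\tz)\,e^{\pm ik\tz}e^{iS(x)}\alpha_i(x)
\]
supported in the interior of the gap. Now $R(\lambda)U(t_i)F_i$ differs from $e^{-it_i\lambda^2}R(\lambda)F_i$ by an integral of $U(t)F_i$ over $[0,t_i]$, which is negligible in the strip. So it suffices to show that $R(\lambda)F_i$ is negligible in the strip.

We repeat the construction of \eqref{par} near $\{w=0\}$. The function $\Gamma F_i$ is a wave with the convex phase $S/\lambda$. Its rays move to the right with $\xi_0\approx N^{a-1}$, and $w(x_0)\approx\xi_0^2$. Along them $\xi_j$ increases, so they leave after $n\lesssim N^{1-a}$ steps, and $\sum_j\xi_j\lesssim1$.

By convexity, the increment of $w$ in one step is bounded by a constant times the increment of $\xi^2$ in the next. With \eqref{wj}, this gives $w(x_j)\lesssim N^{C\eta}\xi_j^2$. Therefore the $x$-derivatives of the functions $F$ and $G$ in the return map are $O(N^{C\eta}\xi_j^2)$, and the derivatives taken once in $\xi$ are $O(N^{C\eta}\xi_j)$.

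The recursion \eqref{rec} thus holds with $r=1$ and $k_j=N^{C\eta}\xi_j$, where $C$ depends on the order of differentiation. We have
\[
\sum_{j\le n}k_j^2\lesssim N^{C\eta}\xi_n,\qquad\sum_jk_j\lesssim N^{C\eta}.
\]
So Lemma \ref{cl}(b) and Lemma \ref{wkb} hold with powers of $N^\eta$ in place of the constants and the powers of $\log N$. The expansion parameter is $n/\lambda\lesssim N^{-a}$. Choosing $\eta$ small, we reach any prescribed accuracy.

All terms of the resulting parametrix are carried by rays which stay to the right of the support of the source, or over it. The discarded waves escape without meeting the strip. By Lemmas \ref{poly} and \ref{esc}, $R(\lambda)F_i$ is negligible in the strip.

Hence the norm in \eqref{low} is $O(1)$ as $N\to\infty$, uniformly in $K$. This contradicts \eqref{low} for $K$ large. \qed

\appendix
\section{The estimate near a convex boundary of finite type}

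We prove Proposition \ref{bd}, normalising its right side to one. By elliptic regularity, $\|\partial^\alpha v\|\lesssim N^{|\alpha|-1/2}$ for $|\alpha|\le2$. By \eqref{basic} with $T=h$, we may assume that $v$ is supported in a thin collar of the boundary.

Use the coordinates $X(s)+y\,n(s)$, where $s$ is arclength, and let $\kappa(s)\ge0$ be the curvature. Moving the first order terms into the source, we get
\[
i\partial_tv=Hv+f,\qquad H=D_y^2+D_s\,a\,D_s,\qquad a=(1+\kappa y)^{-2},
\]
with $\|f\|\lesssim N^{1/2}$.

The part of $v$ with $|D_s|\ge CN$ is elliptic. Its norm in $L^2H^{1/2}$ is $O(N^{-1})$, so it is bounded in $L^4$ by Bernstein's inequality in $t$ and Sobolev embedding. After removing it, the functions $(hD_s)^jv$, $j\le2$, satisfy the same hypotheses as $v$.

\subsection{A Hardy type smoothing estimate}
We claim that
\begin{equation}\label{hardy}
\|y^{-1}(hD_s)^jv\|\lesssim1,\qquad j\le2.
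\end{equation}
It suffices to treat $j=0$.

Let $G=\frac12(yD_y+D_yy)$. For $\sigma\in\R$, put $G_\sigma=\frac12(G-\sigma)$. The operator $\tanh G_\sigma$ is bounded and preserves the Dirichlet domain. Conjugation by $e^{G_\sigma}$ replaces $y$ by $e^{-i/2}y$. As in \cite{Sof}, this gives the exact identity
\[
i[H,\tanh G_\sigma]=\operatorname{sech}G_\sigma\,\Big(\sin(1)\,D_y^2+D_s\operatorname{Im}(1+\kappa ye^{-i/2})^{-2}D_s\Big)\operatorname{sech}G_\sigma.
\]
Both terms are nonnegative, since $\kappa\ge0$. Pairing with $v$ and integrating in time,
\[
\|D_y\operatorname{sech}G_\sigma\,v\|^2\lesssim\|f\|\,\|v\|\lesssim1.
\]
Commuting $D_y$ to the right shifts $G$ by $i$, which does not decrease $|\operatorname{sech}G_\sigma|$. Integrating against $\langle\sigma\rangle^{-2}d\sigma$ gives $\|\langle G\rangle^{-1}\partial_yv\|\lesssim1$. Since $\partial_yv=(iG+\frac12)(v/y)$, this is \eqref{hardy}.

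\subsection{Removal of a boundary layer}
The curvature has finitely many zeros. Near a zero of order $e$, add to $\kappa$ the constant $N^{-e/(2e+3)}$, smoothly cut off. Call the result $\kappa_N$, and put
\[
\mu=(N^2\kappa_N)^{1/3},\qquad l=N/\mu^2.
\]
Near such a zero, placed at $s=0$, we have $\kappa\approx|s|^e$, and the following facts are checked directly.
\begin{itemize}
\item[(K1)] $N^{1/2}\lesssim\mu\lesssim N$. For $j\le2$, $|\mu^{(j)}|\lesssim\mu l^{-j}$ and $|\kappa^{(j)}|\lesssim\mu^3N^{-2}l^{-j}$.
\item[(K2)] If $|\int_s^{s'}\kappa|\lesssim\mu(s)/N$, then $|s-s'|\lesssim l(s)$ and $\mu(s')\approx\mu(s)$.
\item[(K3)] The integral of $\kappa$ over either half of an arc is comparable to its integral over the arc.
\end{itemize}

Call \emph{average} an operator of the form
\[
g\mapsto\int\varrho(\alpha,s,y)\,g(s,\alpha y)\,d\alpha,
\]
where $\varrho$ is supported in $\alpha\approx1$ and $\mu y\lesssim1$, and is bounded with all its derivatives $\partial_\alpha$ and $y\partial_y$. The adjoint of an average is an average.

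Fix $\varrho_0\in C_c^\infty((\frac12,2))$ with $\int\alpha\varrho_0=1$. Put $Kg=\int\varrho_0(\alpha)g(\alpha y)\,d\alpha$ and
\[
v^\flat=K\big(\chi(\mu y)v\big).
\]
Then $v^\flat$ has the same Cauchy data as $v$ on the boundary. We claim that
\begin{equation}\label{layer}
(i\partial_t+\Delta)v^\flat=\partial_yK_0g_0+\mu\sum_{j\le2}K_j'g_j+f',
\end{equation}
where $g_j=y^{-1}(hD_s)^jv$, the operators $K_0$ and $K_j'$ are averages, and $\|f'\|\lesssim N^{1/2}$.

First, for any $g$,
\[
[K,D_y^2]g=\partial_y\int\varrho_0(\alpha)(\alpha-\alpha^{-1})\,g'(\alpha y)\,d\alpha,
\]
and an integration by parts in $\alpha$ gives the first term of \eqref{layer}. Next, $[K,D_saD_s]$ has the coefficient $a(\alpha y)-a(y)=O(\kappa y)$, and $\kappa yN^2\lesssim\mu/y$ when $\mu y\lesssim1$. By (K1), it gives terms of the second kind. So does $K[\chi(\mu y),H]$, by (K1) and one integration by parts in $\alpha$. The rest goes into $f'$.

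By \eqref{hardy}, $\|g_j\|\lesssim1$. Decompose $v^\flat=\sum v^\flat_i$ according to $y\approx2^{-i}$. On the support of $v_i^\flat$ we have $2^i\gtrsim\mu\gtrsim N^{1/2}$. By \eqref{layer}, there is a sequence $(c_i)$ bounded in $\ell^2$ such that
\[
2^i\|v_i^\flat\|+2^{-i}\|(i\partial_t+\Delta)v_i^\flat\|\le c_i.
\]
The $v_i^\flat$ vanish near the boundary, so \eqref{basic} with $T=2^{-2i}$ gives $\|v_i^\flat\|_4\lesssim c_i$. Their supports have bounded overlap, and hence $\|v^\flat\|_4\lesssim1$.

\subsection{Free waves near the boundary}
Extended by zero, $v-v^\flat$ solves the free equation in the plane, with a source of the form \eqref{layer}. The Jacobian $1+\kappa y$ does not change this form.

The part of $v-v^\flat$ with spatial frequency away from $N$ is elliptic. It is $O(N^{-1/2})$ in $L^2H^{1/2}$, and so bounded in $L^4$. For the remaining part we use duality, free smoothing for $f'$, and the Christ--Kiselev lemma. It then suffices to prove, for every average $K$ and every free solution $\mathcal V$ of frequency $\approx N$ and mass one, that
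\[
\|K\partial_y\mathcal V\|+\|\mu K\mathcal V\|\lesssim1.
\]

By Plancherel's theorem in time, we may replace $\mathcal V$ by $\int_{S^1}e^{i\lambda\omega\cdot X}F(\omega)\,d\omega$ with $\|F\|_{L^2}=1$. On each normal line this is a superposition of exponentials $e^{iy\xi}$, with $\xi=\lambda\,\omega\cdot n(s)$. An average turns $e^{iy\xi}$ into a Schwartz function of $y\xi$.

Let $\mu_i=2^i\mu(s)$. Decompose according to $|\xi|\lesssim\mu_0$ and $|\xi|\approx\mu_i$, $i\ge1$. The $i$-th piece carries a factor $\mu_i\langle y\mu_i\rangle^{-10}$. Apply the Cauchy--Schwarz inequality in $i$ with the weights $(y\mu_i)^{1/2}\langle y\mu_i\rangle^{-1}$, and integrate in the variable $y\mu_i$. We are reduced to
\begin{equation}\label{trace}
\sum_{i\ge0}\int\mu_i(s)\,\Big|\int e^{i\lambda\omega\cdot X(s)}\varphi_i(s,\xi/\mu_i)F(\omega)\,d\omega\Big|^2ds\lesssim\|F\|_{L^2}^2.
\end{equation}
The $\varphi_i$ are bump functions in their last variable, uniformly in $s$ and $i$, and they vanish near $0$ for $i\ge1$.

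We localise $s$ and $\omega$ to small arcs. Let $\alpha$, $\nu(s)$ and $\beta$ be the angles, modulo $\pi$, of $\omega$, of the tangent at $s$, and of the chord from $X(s)$ to $X(s')$. By convexity, $\beta$ lies between $\nu(s)$ and $\nu(s')$. Put $\theta=\mu_i(s)/N$ and $\theta'=\mu_{i'}(s')/N$, and assume $\theta'\le\theta$. The kernel of the $TT^*$ operator associated with \eqref{trace} is
\[
N(\theta\theta')^{1/2}\int e^{\pm i\lambda|X(s)-X(s')|\cos(\alpha-\beta)}\varphi_i\,\overline{\varphi_{i'}}\,d\alpha.
\]
We treat separately the family $i=0$ and the two families with $i\ge1$ and a fixed sign of $\xi$.

For $i=i'=0$, the supports meet only if $|\nu(s)-\nu(s')|\lesssim\theta$. By (K2), $|s-s'|\lesssim l$ and $\theta'\approx\theta$. The kernel is then $O(N\theta^2)=O(1/l)$, and Schur's test applies.

For the other families, say $\alpha-\nu(s)\approx\theta$ and $\alpha-\nu(s')\approx\theta'$. We claim that $\alpha-\beta\gtrsim\theta$. If $\theta'\approx\theta$, this holds because $\beta$ lies between the two tangents. If $\theta'\ll\theta$, then $\nu(s')-\nu(s)\approx\theta$. Since $\beta$ is essentially the mean of $\nu$ on the arc, (K3) gives $\nu(s')-\beta\gtrsim\theta$, and the claim follows.

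Two integrations by parts in $\alpha$ now bound the kernel by
\[
C\,(\theta'/\theta)^{1/2}\,N\theta\theta'\,\big(1+N\theta\theta'|s-s'|\big)^{-2}.
\]
Schur's test proves \eqref{trace}, and Proposition \ref{bd} follows. \qed

\end{document}
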